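\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Hardy inequalities between two orders]{Reflection positivity and sharp Hardy inequalities between two fractional orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp Hardy inequality in which both sides are Gagliardo seminorms of exponent one, of arbitrary orders $0<s<t<1$, in every dimension $N\geq2$. The weight is a power of the distance from the origin to the line through the two points. The constant is explicit, and the optimizers are the symmetric decreasing functions and their negatives. This yields a monotone family of functionals between the two sides of Hardy's inequality. Symmetrization does not apply. We use instead reflection positivity and a ground state substitution on circles.
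\end{abstract}

\maketitle

\section{Introduction and main results}

For $0<t<1$, the fractional Hardy inequality of exponent one reads
\begin{equation}\label{eq:fs}
\iint_{\R^N\times\R^N}\frac{|u(x)-u(y)|}{|x-y|^{N+t}}\,dx\,dy\geq C\int_{\R^N}\frac{|u(x)|}{|x|^t}\,dx\,.
\end{equation}
Frank and Seiringer \cite{FS} found the best constant and showed that equality holds precisely for multiples of symmetric decreasing functions. From this they obtained a sharp Lorentz embedding and the isoperimetric inequality for the fractional perimeter
$$
P_t(\Omega):=\iint_{\Omega\times\Omega^c}\frac{dx\,dy}{|x-y|^{N+t}}\,.
$$

The right side of \eqref{eq:fs} is of order zero. Our subject is the inequality in which it is replaced by a seminorm of positive order $s<t$. For $x\neq y$ let
$$
d(x,y):=\frac{\sqrt{|x|^2|y|^2-(x\cdot y)^2}}{|x-y|}
$$
be the distance from the origin to the line through $x$ and $y$, and put
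\begin{equation}\label{eq:energy}
E_{s,\gamma}[u]:=\iint_{\R^N\times\R^N}\frac{|u(x)-u(y)|}{|x-y|^{N+s}}\,d(x,y)^{s-\gamma}\,dx\,dy\,.
\end{equation}
This functional scales like a length to the power $N-\gamma$, whatever the value of $s$, and $E_{t,t}[u]$ is the left side of \eqref{eq:fs}. Throughout, $u$ is real-valued and measurable and \emph{vanishes at infinity}, that is, $\{|u|>\lambda\}$ has finite measure for all $\lambda>0$.

\begin{theorem}[\textbf{Sharp Hardy inequality between two orders}]\label{main}
Let $N\geq2$ and $0<s<t<1$. Assume that $\gamma=t$, or that $N\geq3$ and $\gamma<N-2+t$. Then for all $u$ vanishing at infinity,
\begin{equation}\label{eq:main}
E_{t,\gamma}[u]\geq\mathcal C_{N,s,t,\gamma}\,E_{s,\gamma}[u]
\end{equation}
with
\begin{equation}\label{eq:const}
\mathcal C_{N,s,t,\gamma}:=2^{s-t}\,\frac st\,
\frac{\Gamma(\frac{1-t}2)\,\Gamma(\frac{N-1+t-\gamma}2)}{\Gamma(\frac{1-s}2)\,\Gamma(\frac{N-1+s-\gamma}2)}\,.
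\end{equation}
This constant is optimal. If $E_{t,\gamma}[u]<\infty$, then equality holds iff $u$ or $-u$ is a.e.\ equal to a non-negative symmetric decreasing function.
\end{theorem}

For $\gamma=t$ the theorem says that
$$
\iint\frac{|u(x)-u(y)|}{|x-y|^{N+t}}\,dx\,dy
\geq\mathcal C_{N,s,t,t}\iint\frac{|u(x)-u(y)|}{|x-y|^{N+s}}\,\frac{dx\,dy}{d(x,y)^{t-s}}\,.
$$
We show in Section \ref{sec:comparison} that the right side dominates the right side of \eqref{eq:fs} with its sharp constant. Hence \eqref{eq:main} strengthens \eqref{eq:fs}.

If $B$ denotes the unit ball, then \eqref{eq:const} is the quotient $E_{t,\gamma}[\chi_B]/E_{s,\gamma}[\chi_B]$. So for $N\geq3$ and $\gamma\leq N-2$,
\begin{equation}\label{eq:monotone}
s\mapsto\frac{E_{s,\gamma}[u]}{E_{s,\gamma}[\chi_B]}\quad\text{is non-decreasing on }(0,1)\,.
\end{equation}
It is strictly increasing where finite, unless $u$ or $-u$ is symmetric decreasing.

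\bigskip

Our motivation is a conjecture which goes back to Di Castro, Novaga, Ruffini and Valdinoci \cite{DNRV}; see \cite{ACMM,FLZ} for recent formulations. It asserts that for every set $\Omega$ of finite measure,
\begin{equation}\label{eq:conj}
s\mapsto\left(\frac{P_s(\Omega)}{P_s(B)}\right)^{1/(N-s)}\quad\text{is non-decreasing on }(0,1)\,.
\end{equation}
Both perimeters being compared decrease under symmetrization, which is therefore of no help. Alberti, Cozzi, Massaccesi and Mirmina \cite{ACMM} proved \eqref{eq:conj} for $C^1$-small perturbations of a ball. The limiting case in which the larger order equals one is a problem of Maz'ya. It was solved in the plane in \cite{FI,LYYYZ}, in dimension three in \cite{FLZ}, and in all dimensions by Frank, Ivanisvili, Lin, Yang, Yang, Yuan and Zhang \cite{FIL}. On the side of Hardy inequalities, sharp versions of \eqref{eq:fs} with power weights are due to Dyda and Kijaczko \cite{DK}, and sharp bounds on weighted Gagliardo seminorms by weighted norms of a derivative are studied in \cite{Rev}.

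In these global results one of the two orders is an integer. We know of no earlier sharp inequality for exponent one between two non-integer orders that holds for all functions.

Statement \eqref{eq:monotone} is the Hardy counterpart of \eqref{eq:conj}. We emphasize that we do \emph{not} prove \eqref{eq:conj} itself. In \cite{FS} the passage from Hardy's inequality to the isoperimetric inequality is made by rearrangement, and we have no substitute for that step. Nor do we treat exponents $p>1$.

\bigskip

As in \cite{FIL}, we single out a direction for the term of lower order and split the term of higher order into anisotropic pieces. The argument of \cite{FIL} then differentiates the endpoints of one-dimensional sections, which is not possible when only $P_t$ is under control. We reduce instead to an inequality in the plane. Fix $0<s<t<1$ and put
\begin{equation}\label{eq:kernel}
\epsilon:=t-s\,,\qquad k(x,z):=|x|^{\epsilon-1}|z|^{s-1}(x^2+z^2)^{-t}\,,\qquad(x,z)\in\R^2\,.
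\end{equation}
The kernel $k$ is homogeneous of degree $-2-t$ and integrable over the unit circle. For $A\subset\R^2$ let
\begin{align*}
\mathcal E(A)&:=\iint_{\R^2\times\R^2}|\chi_A(X)-\chi_A(X')|\,k(X-X')\,dX\,dX'\,,\\
\mathcal V(A)&:=\int_\R\frac{dx}{|x|^{\epsilon}}\iint_{\R\times\R}\frac{|\chi_A(x,z)-\chi_A(x,z')|}{|z-z'|^{1+s}}\,dz\,dz'\,.
\end{align*}
With $I:=(-\pi/2,\pi/2)$, we denote the traces of $A$ on half-circles centered on the axis $\{x=0\}$ by
$$
g_{c,\rho}(\alpha):=\chi_A(\rho\cos\alpha,\,c+\rho\sin\alpha)\,,\qquad\alpha\in I\,,\ c\in\R\,,\ \rho>0\,.
$$

\begin{theorem}[\textbf{Directional Hardy inequality}]\label{planar}
For every $A\subset\R^2$ of finite measure,
\begin{equation}\label{eq:planar}
\mathcal E(A)\geq2^{-\epsilon}\Lambda\,\mathcal V(A)\,,\qquad
\Lambda:=\mathrm{p.v.}\!\int_\R\frac{\sgn(1-y)}{|1-y|^{1+t}}\,|y|^{\epsilon-1}\,dy>0\,.
\end{equation}
If $\mathcal E(A)<\infty$, then equality holds iff $A$ is symmetric under $x\mapsto-x$ up to a null set and, for a.e.\ $(c,\rho)$, the function $g_{c,\rho}$ is a.e.\ monotone. In particular, equality holds for all discs centered on the axis.
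\end{theorem}

The proof has three ingredients. The kernel $k$ is reflection positive, so one may assume that $A$ is symmetric; compare \cite{LM,FL} for this type of argument. Both $\mathcal E$ and $\mathcal V$ are then integrals over the circles centered on the axis. On each circle, the term of order $s$ becomes a \emph{potential} acting on the odd part of $g_{c,\rho}$, and a variant of the ground state substitution of \cite{FS} applies.

Section \ref{sec:general} contains this substitution, and Section \ref{sec:proof} the proofs of Theorems \ref{main} and \ref{planar}. In Section \ref{sec:comparison} we draw some consequences and comment on \eqref{eq:conj}. Reflection positivity is proved in Appendix \ref{sec:rp}.

\section{Ground state substitution for the odd part}\label{sec:general}

\subsection{A general Hardy inequality}

Let $K\geq0$ be a measurable function on $I\times I$ with $K(\alpha,\beta)=K(\beta,\alpha)=K(-\alpha,-\beta)$. For $0<\beta<\alpha<\pi/2$ we abbreviate
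$$
K_1:=K(\alpha,\beta)\,,\qquad K_2:=K(\alpha,-\beta)\,.
$$
The role of the ground state is played by any increasing function, and its Euler--Lagrange equation is the second part of

\begin{assumption}\label{ass}
There are constants $c,C>0$ such that for $0<\beta<\alpha<\pi/2$,
\begin{equation}\label{eq:bounds}
c\,\alpha^{-2-s}\leq K_2<K_1\leq C\,(\alpha-\beta)^{-1-t}\alpha^{\epsilon-1}\,.
\end{equation}
Moreover, as $\delta\to0$ the functions
$$
V_\delta(\alpha):=\int_{\{\beta\in I:\ ||\beta|-\alpha|>\delta\}}\sgn(\alpha-\beta)\,K(\alpha,\beta)\,d\beta
$$
converge, uniformly on compact subsets of $(0,\pi/2)$, to a function $V\geq0$.
\end{assumption}

\begin{proposition}\label{odd}
Under Assumption \ref{ass}, every measurable $g:I\to\{0,1\}$ satisfies
\begin{equation}\label{eq:odd}
\iint_{I\times I}|g(\alpha)-g(\beta)|\,K(\alpha,\beta)\,d\alpha\,d\beta
\geq2\int_0^{\pi/2}|g(\alpha)-g(-\alpha)|\,V(\alpha)\,d\alpha\,.
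\end{equation}
If the left side is finite, then equality holds iff $g$ is a.e.\ monotone.
\end{proposition}

\subsection{Proof of Proposition \ref{odd}}

We may assume that the left side is finite. All double integrals below are over subsets of $\{0<\beta<\alpha<\pi/2\}$.

\emph{Step 1. Passing to the odd part.} Put $h(\alpha):=|g(\alpha)-g(-\alpha)|$ and
\begin{align*}
S_1&:=|g(\alpha)-g(\beta)|+|g(-\alpha)-g(-\beta)|\,,\\
S_2&:=|g(\alpha)-g(-\beta)|+|g(-\alpha)-g(\beta)|\,.
\end{align*}
The left side of \eqref{eq:odd} equals $2\iint\big((K_1-K_2)S_1+K_2(S_1+S_2)\big)$. The triangle inequality gives
\begin{equation}\label{eq:triangle}
S_1\geq|h(\alpha)-h(\beta)|\,,\qquad S_1+S_2\geq2\max\{h(\alpha),h(\beta)\}\,.
\end{equation}
Since $K_1>K_2$, the left side of \eqref{eq:odd} is at least $2Q[h]$, where
$$
Q[h]:=\iint\Big((K_1-K_2)\,|h(\alpha)-h(\beta)|+2K_2\max\{h(\alpha),h(\beta)\}\Big)\,.
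$$

\emph{Step 2. The representation formula.} The integrand of $Q[h]$ is equal to
$$
(K_1+K_2)\,h(\alpha)-(K_1-K_2)\,h(\beta)+2K_1\big(h(\beta)-h(\alpha)\big)_+\,.
$$
Suppose that $h$ has compact support in $(0,\pi/2)$, and integrate over $\{\alpha-\beta>\delta\}$. The first two terms are integrable there, and together they contribute $\int hV_\delta$. Letting $\delta\to0$ and using monotone convergence for the remaining terms, we find
\begin{equation}\label{eq:gsr}
Q[h]=\int_0^{\pi/2}hV\,d\alpha+2\iint K_1\big(h(\beta)-h(\alpha)\big)_+\,.
\end{equation}

\emph{Step 3. Removing the restriction on the support.} For general $h$ let $h_\eta:=h\,\chi_{(\eta,\pi/2-\eta)}$. Then $Q[h_\eta]\leq Q[h]+R(\eta)+T(\eta)$ with
$$
R(\eta):=\iint_{\beta<\eta<\alpha}K_1\,h(\beta)\,,\qquad T(\eta):=\iint_{\beta<\pi/2-\eta<\alpha}K_1\,.
$$
By the upper bound in \eqref{eq:bounds}, $T(\eta)=\mathcal O(\eta^{1-t})$ and
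\begin{align*}
\int_0^{\pi/2}R(\eta)\,\frac{d\eta}\eta
&\leq C\int_0^{\pi/2}h(\beta)\int_\beta^\infty\frac{\alpha^{\epsilon-1}\ln(\alpha/\beta)}{(\alpha-\beta)^{1+t}}\,d\alpha\,d\beta\\
&=C'\int_0^{\pi/2}h(\beta)\,\beta^{-1-s}\,d\beta\,.
\end{align*}
By the lower bound in \eqref{eq:bounds}, the last integral is at most $Q[h]/(2c)<\infty$. Hence $R(\eta_j)\to0$ along some sequence $\eta_j\to0$. We apply \eqref{eq:gsr} to $h_{\eta_j}$ and use Fatou's lemma. This shows that \eqref{eq:gsr} holds for $h$ with $\geq$ in place of $=$, and \eqref{eq:odd} follows.

\emph{Step 4. The cases of equality.} If equality holds in \eqref{eq:odd}, then the last term in \eqref{eq:gsr} vanishes. So $h=\chi_{(\theta,\pi/2)}$ a.e.\ for some $\theta\in[0,\pi/2]$. Also, since $K_1>K_2$, the first inequality in \eqref{eq:triangle} is an equality a.e. Thus $S_1=0$ for a.e.\ pair with $h(\alpha)=h(\beta)$. It follows that $g$ is a.e.\ constant on each of the intervals $(-\pi/2,-\theta)$, $(-\theta,0)$, $(0,\theta)$ and $(\theta,\pi/2)$. The two middle values agree and the two outer values differ, so $g$ is monotone.

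Conversely, let $g$ be monotone. Then both inequalities in \eqref{eq:triangle} are equalities and $h=\chi_{(\theta,\pi/2)}$. For $h_\eta$ the last term in \eqref{eq:gsr} is at most $2T(\eta)$. By Fatou's lemma, $Q[h]\leq\liminf_{\eta\to0}Q[h_\eta]\leq\int hV$, so equality holds in \eqref{eq:odd}. \qed

\section{Proof of the sharp Hardy inequality}\label{sec:proof}

\subsection{Decomposition into circles}

For $\alpha,\beta\in I$ we write $a:=(\alpha-\beta)/2$ and $b:=(\alpha+\beta)/2$, and from now on we take
\begin{equation}\label{eq:K}
K(\alpha,\beta):=\frac{|\sin b|^{\epsilon-1}\cos^sb}{|\sin a|^{1+t}}+\frac{|\sin a|^s\cos^{\epsilon-1}a}{\cos^{1+t}b}\,,
\qquad W(\alpha):=\frac1{\sin^{1+s}\alpha\,\cos^\epsilon\alpha}\,.
\end{equation}

\begin{lemma}\label{circles}
If $A$ is symmetric under $x\mapsto-x$, then
\begin{align*}
\mathcal E(A)&=2^{-t}\int_\R dc\int_0^\infty\frac{d\rho}{\rho^t}\iint_{I\times I}|g_{c,\rho}(\alpha)-g_{c,\rho}(\beta)|\,K(\alpha,\beta)\,d\alpha\,d\beta\,,\\
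\mathcal V(A)&=2^{2-s}\int_\R dc\int_0^\infty\frac{d\rho}{\rho^t}\int_0^{\pi/2}|g_{c,\rho}(\alpha)-g_{c,\rho}(-\alpha)|\,W(\alpha)\,d\alpha\,.
\end{align*}
\end{lemma}

\begin{proof}
By symmetry, $\mathcal E(A)$ is twice the integral over $x,x'>0$ of
$$
|\chi_A(x,z)-\chi_A(x',z')|\,\big(k(x-x',z-z')+k(x+x',z-z')\big)\,.
$$
Two points of the right half-plane with $z\neq z'$ lie on exactly one circle centered on the axis. So we may substitute
$$
(x,z)=(\rho\cos\alpha,c+\rho\sin\alpha)\,,\qquad(x',z')=(\rho\cos\beta,c+\rho\sin\beta)\,.
$$
The Jacobian is $\rho^2|\sin\alpha-\sin\beta|=2\rho^2|\sin a|\cos b$, and
$$
x-x'=-2\rho\sin a\sin b\,,\quad x+x'=2\rho\cos a\cos b\,,\quad z-z'=2\rho\sin a\cos b\,.
$$
Therefore
\begin{align*}
k(x-x',z-z')&=(2\rho|\sin a|)^{-2-t}\,|\sin b|^{\epsilon-1}\cos^{s-1}b\,,\\
k(x+x',z-z')&=(2\rho\cos b)^{-2-t}\,|\sin a|^{s-1}\cos^{\epsilon-1}a\,,
\end{align*}
which gives the first formula.

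Next, $\mathcal V(A)$ is four times the integral over $\{x>0,\ z>z'\}$. There we substitute $x=\rho\cos\alpha$, $z=c+\rho\sin\alpha$ and $z'=c-\rho\sin\alpha$. The Jacobian is $2\rho$, and the second formula follows.
\end{proof}

\subsection{The Euler--Lagrange equation}

The exponents in \eqref{eq:kernel} are chosen for the sake of

\begin{lemma}\label{eleq}
The kernel \eqref{eq:K} satisfies Assumption \ref{ass} with $V=2\Lambda W$, and $\Lambda>0$.
\end{lemma}

\begin{proof}
Let $0<\beta<\alpha<\pi/2$, so that $0<a<b$ and $a+b<\pi/2$. Passing from $K_1$ to $K_2$ interchanges $a$ and $b$. The upper bound in \eqref{eq:bounds} follows from $b\geq\alpha/2$, $a<\pi/4$ and $\cos b>\sin a$. For the lower bound, keep only the first term of $K_2$ and use $a,b<\alpha$.

To show that $K_1>K_2$, put $m(\theta):=(\sin\theta\cos\theta)^s$. Since $2a<2b<\pi-2a$, we have $m(b)>m(a)$. Using $t+\epsilon=s+2\epsilon$, we obtain
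\begin{align*}
K_1-K_2&=\frac{m(b)\sin^{2\epsilon}b-m(a)\sin^{2\epsilon}a}{(\sin a\sin b)^{1+t}}
-\frac{m(b)\cos^{2\epsilon}b-m(a)\cos^{2\epsilon}a}{(\cos a\cos b)^{1+t}}\\
&\geq\big(m(b)-m(a)\big)\,\frac{\cos^{2\epsilon}b}{(\sin a\sin b)^{1+t}}\,\Big(\tan^{2\epsilon}b-(\tan a\tan b)^{1+t}\Big)\,.
\end{align*}
This is positive, because $\tan a\tan b<1$ and hence
$$
(\tan a\tan b)^{1+t}<(\tan a\tan b)^\epsilon<\tan^{2\epsilon}b\,.
$$

Now let $\alpha$ range over a compact subset of $(0,\pi/2)$. The second term of $K$ is bounded. The first has an integrable singularity at $\beta=-\alpha$, and near $\beta=\alpha$ it is $|\alpha-\beta|^{-1-t}$ times a smooth function. Since $t<1$, the functions $V_\delta$ converge uniformly to the principal value integral.

To evaluate this integral, let $K_0:=|\sin a|^{-1-t}|\sin b|^{\epsilon-1}|\cos b|^s$, defined for all real $\beta$. Then $K(\alpha,\beta)=K_0(\alpha,\beta)+K_0(\alpha,\pi-\beta)$, and so
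\begin{align*}
V(\alpha)&=\mathrm{p.v.}\!\int_{\R/2\pi\mathbb Z}\sgn(\sin\alpha-\sin\beta)\,K_0(\alpha,\beta)\,d\beta\\
&=2\ \mathrm{p.v.}\!\int_{-\pi/2}^{\pi/2}\frac{\sgn\sin(\alpha-b)}{|\sin(\alpha-b)|^{1+t}}\,|\sin b|^{\epsilon-1}\cos^sb\,db\,.
\end{align*}
We substitute $\tan b=y\tan\alpha$. Then $\sin(\alpha-b)=(1-y)\sin\alpha\cos b$ and $db=\cos^2b\,\tan\alpha\,dy$. The total power of $\cos b$ is $-1-t+\epsilon-1+s+2=0$, and we arrive at
$$
V(\alpha)=2\Lambda\,\sin^{-1-t}\alpha\,\tan^\epsilon\alpha=2\Lambda W(\alpha)\,.
$$
The substitution makes the excluded interval asymmetric by $\mathcal O(\delta^2)$. This changes the integral by $\mathcal O(\delta^{1-t})$ and does not affect the limit.

Finally,
$$
\Lambda=\int_{-\infty}^1\frac{|y|^{\epsilon-1}-(2-y)^{\epsilon-1}}{(1-y)^{1+t}}\,dy\,,
$$
which is positive since $|y|<2-y$ for $y<1$.
\end{proof}

\subsection{Proof of the directional inequality}

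For symmetric $A$, Theorem \ref{planar} follows by applying Proposition \ref{odd} to each $g_{c,\rho}$ and using Lemmas \ref{circles} and \ref{eleq}.

For general $A$ let $A_\pm:=\{(x,z):\ (\pm|x|,z)\in A\}$. These sets are symmetric, and $\mathcal V(A_+)+\mathcal V(A_-)=2\mathcal V(A)$. Proposition \ref{rp} gives
$$
2\mathcal E(A)\geq\mathcal E(A_+)+\mathcal E(A_-)\geq2^{-\epsilon}\Lambda\big(\mathcal V(A_+)+\mathcal V(A_-)\big)=2\cdot2^{-\epsilon}\Lambda\,\mathcal V(A)\,.
$$
If $\mathcal E(A)<\infty$, the first inequality is strict unless $A$ is symmetric. This proves \eqref{eq:planar} and the characterization of equality.

For a disc, $\mathcal E$ is finite. If the disc is centered on the axis, then the squared distance from $(\rho\cos\alpha,c+\rho\sin\alpha)$ to its center is an affine function of $\sin\alpha$. Hence all $g_{c,\rho}$ are monotone. \qed

\subsection{Proof of the Hardy inequality}

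By the layer cake formula,
\begin{equation}\label{eq:coarea}
E_{s,\gamma}[u]=\int_0^\infty\Big(E_{s,\gamma}[\chi_{\{u>\lambda\}}]+E_{s,\gamma}[\chi_{\{u<-\lambda\}}]\Big)\,d\lambda\,,
\end{equation}
and likewise for $t$. It therefore suffices to treat $u=\chi_\Omega$ with $|\Omega|<\infty$. Polar coordinates give
\begin{equation}\label{eq:lines}
E_{s,\gamma}[u]=\frac12\int_{\Sph^{N-1}}de\int_{e^\perp}dy\,|y|^{s-\gamma}\iint_{\R\times\R}\frac{|u(y+ze)-u(y+z'e)|}{|z-z'|^{1+s}}\,dz\,dz'\,.
\end{equation}

Let $(v,e)$ be an orthonormal pair in $\R^N$, and let $\langle\,\cdot\,\rangle$ denote the rotation invariant average over such pairs. For $w\in\{v,e\}^\perp$ consider the section
$$
A_{v,e,w}:=\{(x,z)\in\R^2:\ w+xv+ze\in\Omega\}\,,
$$
which has finite measure for a.e.\ $w$. We claim that
\begin{align}
\Big\langle\int\mathcal E(A_{v,e,w})\,|w|^{t-\gamma}\,dw\Big\rangle&=\kappa_1\,E_{t,\gamma}[\chi_\Omega]\,,\label{eq:av1}\\
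\Big\langle\int\mathcal V(A_{v,e,w})\,|w|^{t-\gamma}\,dw\Big\rangle&=\kappa_2\,E_{s,\gamma}[\chi_\Omega]\,,\label{eq:av2}
\end{align}
with constants $0<\kappa_1,\kappa_2<\infty$ independent of $\Omega$. For $N=2$, where $\gamma=t$, the variable $w$ and the factors involving it are omitted.

To prove \eqref{eq:av1}, let $\Pi$ be the orthogonal projection onto $\{v,e\}^\perp$. The expression inside the brackets equals
$$
\int_{\R^2}k(h)\int_{\R^N}|\chi_\Omega(y+h_1v+h_2e)-\chi_\Omega(y)|\,|\Pi y|^{t-\gamma}\,dy\,dh\,.
$$
For fixed $h$, rotate $(v,e)$ within its plane into a pair $(\theta,\theta')$ with $h_1v+h_2e=|h|\theta$. The new pair is again uniformly distributed. Averaging $|\Pi y|^{t-\gamma}$ over the unit vectors $\theta'\perp\theta$ gives $d(y,y+\theta)^{t-\gamma}$ times the mean of $(1-\omega_1^2)^{(t-\gamma)/2}$ over $\omega\in\Sph^{N-2}$. This mean is finite since $t-\gamma>-(N-2)$. Polar coordinates in $h$ now yield \eqref{eq:av1}, because $k$ is homogeneous of degree $-2-t$ and integrable over $\Sph^1$.

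For \eqref{eq:av2}, fix $e$ and put $y=w+xv\in e^\perp$. The line $y+\R e$ carries the weight $|\Pi y|^{t-\gamma}|y\cdot v|^{-\epsilon}$. Its average over $v$ is $|y|^{s-\gamma}$ times the mean of $(1-\omega_1^2)^{(t-\gamma)/2}|\omega_1|^{-\epsilon}$, which is finite since also $\epsilon<1$. So \eqref{eq:av2} follows from \eqref{eq:lines}.

Applying Theorem \ref{planar} to each section, we obtain \eqref{eq:main} with the constant $2^{-\epsilon}\Lambda\kappa_2/\kappa_1$.

\subsection{Sharpness and the cases of equality}

If $\Omega$ is a ball centered at the origin, then every non-empty section is a disc centered at $(0,0)$. So equality holds for $\Omega$, and by \eqref{eq:coarea} also for $\pm u$ with $u$ symmetric decreasing. In particular, the constant just obtained is optimal and equals $E_{t,\gamma}[\chi_B]/E_{s,\gamma}[\chi_B]$.

For an interval of length $\ell$, the inner double integral in \eqref{eq:lines} is $4\ell^{1-s}/(s(1-s))$. Inserting $\ell=2\sqrt{1-|y|^2}$ gives
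\begin{equation}\label{eq:ball}
E_{s,\gamma}[\chi_B]=|\Sph^{N-1}|\,|\Sph^{N-2}|\,\frac{2^{-s}}s\,
\frac{\Gamma(\frac{1-s}2)\,\Gamma(\frac{N-1+s-\gamma}2)}{\Gamma(\frac{N+2-\gamma}2)}\,,
\end{equation}
and hence \eqref{eq:const}.

Conversely, suppose that $0<|\Omega|<\infty$ and that \eqref{eq:main} is an equality between finite numbers for $\chi_\Omega$. Then equality holds in \eqref{eq:planar} for almost every section. Hence $\Omega$ is invariant, up to null sets, under reflection in $v^\perp$ for a.e.\ $v$. By continuity of the action of $O(N)$ on $L_1(\R^N)$, this holds for all $v$. Thus $\chi_\Omega(x)=F(|x|^2)$ a.e.\ for some $F$.

On the half-circle with parameters $(w,c,\rho)$ we have
$$
g_{c,\rho}(\alpha)=F\big(|w|^2+c^2+\rho^2+2c\rho\sin\alpha\big)\,.
$$
By Theorem \ref{planar}, $F$ is a.e.\ monotone between $|w|^2+(|c|-\rho)^2$ and $|w|^2+(|c|+\rho)^2$, for a.e.\ $(w,c,\rho)$. Every compact subinterval of $(0,\infty)$ is contained in such an interval, so $F$ is monotone. Since $|\Omega|<\infty$, the set $\Omega$ is a ball centered at the origin.

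Finally, let equality hold for a general $u$ with $E_{t,\gamma}[u]<\infty$. By \eqref{eq:coarea}, almost every set $\{u>\lambda\}$ and $\{u<-\lambda\}$ is a centered ball or a null set. So $u_+$ and $u_-$ are both symmetric decreasing. As $u_+u_-=0$, one of them vanishes. This completes the proof of Theorem \ref{main}. \qed

\section{Comparison of seminorms and perimeters}\label{sec:comparison}

We first place the functionals \eqref{eq:energy} between the two sides of the known Hardy inequalities.

\begin{corollary}\label{chain}
Under the assumptions of Theorem \ref{main},
\begin{equation}\label{eq:chain}
\frac{N-\gamma}{|\Sph^{N-1}|}\int_{\R^N}\frac{|u|}{|x|^\gamma}\,dx
\leq\frac{E_{s,\gamma}[u]}{E_{s,\gamma}[\chi_B]}
\leq\frac{E_{t,\gamma}[u]}{E_{t,\gamma}[\chi_B]}\,.
\end{equation}
Moreover, for $N\geq2$, $0<s<1$ and $u\in C_0^\infty(\R^N)$,
\begin{equation}\label{eq:local}
\frac{E_{s,1}[u]}{E_{s,1}[\chi_B]}\leq\frac1{|\Sph^{N-1}|}\int_{\R^N}|\nabla u|\,dx\,.
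\end{equation}
All three inequalities are equalities for symmetric decreasing $u$.
\end{corollary}

For $\gamma=t$, the outer terms of \eqref{eq:chain} give \eqref{eq:fs} with its sharp constant. For $\gamma=1$ and $N\geq3$, we obtain a non-decreasing family, indexed by $s\in(0,1)$, between the two sides of the classical inequality $(N-1)\int|u|/|x|\leq\int|\nabla u|$.

\begin{proof}
The second inequality in \eqref{eq:chain} is Theorem \ref{main}. For the first, recall the case $N=p=1$ of \cite[Thm.~1.1]{FS},
$$
\iint_{\R\times\R}\frac{|f(z)-f(z')|}{|z-z'|^{1+s}}\,dz\,dz'\geq\frac{2^{2-s}}s\int_\R\frac{|f(z)|}{|z|^s}\,dz\,,
$$
where equality holds for symmetric decreasing $f$. Apply this on each line in \eqref{eq:lines}; see \cite{LS} for this use of lines. The resulting weight at $x$ is a multiple of
$$
\int_{\Sph^{N-1}}|x\cdot e|^{-s}\,|x-(x\cdot e)e|^{s-\gamma}\,de=\mathrm{const}\,|x|^{-\gamma}\,.
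$$
Equality holds for $u=\chi_B$, which identifies the constant.

For \eqref{eq:local} take $\gamma=t\to1$ in \eqref{eq:main}. By \cite{BBM}, $(1-t)E_{t,t}[u]$ tends to $|\Sph^{N-2}|\frac2{N-1}\int|\nabla u|$. By \eqref{eq:ball}, $(1-t)E_{t,t}[\chi_B]$ tends to $|\Sph^{N-2}|\frac2{N-1}|\Sph^{N-1}|$. Fatou's lemma gives \eqref{eq:local}. The statement about equality follows from \eqref{eq:coarea}, the coarea formula and scaling.
\end{proof}

Theorem \ref{main} also compares the unweighted seminorms, with an error that disappears in high dimensions.

\begin{corollary}\label{support}
Let $N\geq4$ and $0<s<t<1$, and let $u$ vanish outside a ball of radius $R$. Then
$$
\frac{E_{s,s}[u]}{E_{s,s}[\chi_B]}\leq\left(\frac{N-s}{N-3}\right)^{(t-s)/2}R^{t-s}\,\frac{E_{t,t}[u]}{E_{t,t}[\chi_B]}\,.
$$
The first factor on the right cannot be replaced by a number less than one.
\end{corollary}

\begin{proof}
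Center the ball at the origin. Then $d(x,y)\leq R$ whenever $u(x)\neq u(y)$, so $E_{s,s}[u]\leq R^{\epsilon}E_{s,t}[u]$. By H\"older's inequality and \eqref{eq:ball},
$$
\frac{E_{s,t}[\chi_B]}{E_{s,s}[\chi_B]}\leq\left(\frac{E_{s,s+2}[\chi_B]}{E_{s,s}[\chi_B]}\right)^{\epsilon/2}=\left(\frac{N-s}{N-3}\right)^{\epsilon/2}.
$$
Now apply \eqref{eq:main} with $\gamma=t$. For the last assertion take $u=\chi_{RB}$.
\end{proof}

\begin{remark}
Balls are not the only near-optimizers for \eqref{eq:conj} in high dimensions. Let $\Omega=B\setminus\rho B$ with $0<\rho<1$ fixed, and let $\Omega^*$ be the ball of the same measure. For $0<\sigma<1$,
$$
P_\sigma(\Omega)=(1+\rho^{N-\sigma})P_\sigma(B)-2\iint_{\rho B\times B^c}\frac{dx\,dy}{|x-y|^{N+\sigma}}\,.
$$
The last integral is at most $\rho^N|B|\,|\Sph^{N-1}|\,(1-\rho)^{-\sigma}/\sigma$. By \eqref{eq:ball}, $P_\sigma(B)/(|B|\,|\Sph^{N-1}|)$ grows like $N^{\sigma/2}$. Hence, as $N\to\infty$,
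$$
\delta_\sigma:=\frac{P_\sigma(\Omega)}{P_\sigma(\Omega^*)}-1=\rho^N\big(1+\rho^{-\sigma}+o(1)\big)\,.
$$
So $\delta_s/\delta_t$ is arbitrarily close to one if $\rho$ is near one and $N$ is large. On the other hand, \eqref{eq:conj} says that $1+\delta_s\leq(1+\delta_t)^{(N-s)/(N-t)}$. Thus no proof of \eqref{eq:conj} in all dimensions can give a bound $\delta_s\leq c\,\delta_t$ with $c<1$ independent of $N$.
\end{remark}

\appendix

\section{A strict reflection inequality}\label{sec:rp}

Reflection positivity of $(x^2+z^2)^{-t}$ is classical; see \cite{LM,FL}. We need it for the product \eqref{eq:kernel}, together with the cases of equality.

\begin{proposition}\label{rp}
Let $A\subset\R^2$ have finite measure and let $A_\pm=\{(x,z):\ (\pm|x|,z)\in A\}$. Then
$$
2\mathcal E(A)\geq\mathcal E(A_+)+\mathcal E(A_-)\,.
$$
If $\mathcal E(A)<\infty$, the inequality is strict unless $A$ is symmetric under $x\mapsto-x$ up to a null set.
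\end{proposition}

\begin{proof}
We have
$$
k=\frac1{\Gamma(1-\epsilon)\Gamma(\frac{1-s}2)}\int_0^\infty\!\!\int_0^\infty k_{\mu,\nu}\,\mu^{-\epsilon}\nu^{-(1+s)/2}\,d\mu\,d\nu\,,
$$
where $k_{\mu,\nu}(x,z):=e^{-\mu|x|-\nu z^2}(x^2+z^2)^{-t}$. It suffices to prove the assertion, including strictness, for the functional $\mathcal E_{\mu,\nu}$ with kernel $k_{\mu,\nu}$.

This kernel is integrable since $t<1$, so
$$
\mathcal E_{\mu,\nu}(A)=2\|k_{\mu,\nu}\|_1|A|-2\iint_{A\times A}k_{\mu,\nu}(X-X')\,dX\,dX'\,.
$$
Put $\phi(x,z):=\chi_A(x,z)-\chi_A(-x,z)$ on $H:=\{x>0\}$. Splitting the integrals along the axis, we find
\begin{equation}\label{eq:rpidentity}
\begin{split}
&2\mathcal E_{\mu,\nu}(A)-\mathcal E_{\mu,\nu}(A_+)-\mathcal E_{\mu,\nu}(A_-)\\
&\qquad=4\iint_{H\times H}\phi(X)\,\phi(X')\,k_{\mu,\nu}(x+x',z-z')\,dX\,dX'\,.
\end{split}
\end{equation}
Now use
$$
e^{-\nu(z-z')^2}=\sqrt{4\nu/\pi}\int_\R e^{-2\nu(z-\zeta)^2}e^{-2\nu(z'-\zeta)^2}\,d\zeta\,.
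$$
The right side of \eqref{eq:rpidentity} becomes a positive multiple of $\int_\R\mathcal B[\psi_\zeta]\,d\zeta$, where $\psi_\zeta(x,z):=\phi(x,z)\,e^{-\mu x-2\nu(z-\zeta)^2}$ and
$$
\mathcal B[\psi]:=\iint_{H\times H}\frac{\psi(X)\,\psi(X')}{((x+x')^2+(z-z')^2)^t}\,dX\,dX'\,.
$$
For $\xi>0$ and $\eta\in\R$,
$$
(\xi^2+\eta^2)^{-t}=\Gamma(t)^{-2}\int_0^\infty\!\!\int_0^\infty e^{-p(\xi+i\eta)-q(\xi-i\eta)}(pq)^{t-1}\,dp\,dq\,.
$$
Consequently,
$$
\mathcal B[\psi_\zeta]=\Gamma(t)^{-2}\int_0^\infty\!\!\int_0^\infty\left|\int_H\psi_\zeta(x,z)\,e^{-(p+q)x-i(p-q)z}\,dx\,dz\right|^2(pq)^{t-1}\,dp\,dq\geq0\,.
$$
Fubini's theorem applies because $\psi_\zeta$ has Gaussian decay in $z$ and $e^{-\mu(x+x')}(x+x')^{-2t}$ is integrable over $(0,\infty)^2$.

If \eqref{eq:rpidentity} vanishes, then for some $\zeta$ the Fourier--Laplace transform of $\psi_\zeta$ vanishes on an open set. This transform is real analytic, so it vanishes identically. Hence $\psi_\zeta=0$ and $\phi=0$ a.e.
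\end{proof}

\end{document}
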